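\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Counting and Sampling Hamiltonian Cycles in Random Graphs of Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximate counting and sampling of Hamiltonian cycles in sparse random graphs. Our main result is that, with high probability, $G(n,p)$ has at most polynomially many times more $2$-factors than Hamiltonian cycles, whatever the value of $p$. The same holds at the moment when the random graph process reaches minimum degree two. As a consequence, there is a fully polynomial randomised approximation scheme, and a polynomial-time almost uniform sampler, for the Hamiltonian cycles of almost all such graphs. The results remain true when the complete graph is replaced by any graph of minimum degree at least $(1/2+\eps)n$.
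\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices with minimum degree $\delta(G)$, and let $h(G)$ be its number of Hamiltonian cycles. We are interested in estimating $h(G)$, and in drawing a Hamiltonian cycle almost uniformly at random. Since it is NP-complete to decide whether $h(G)>0$, efficient algorithms can be expected only on restricted inputs. The two classical choices are dense graphs and random graphs.

For graphs with $\delta(G)\ge(1/2+\eps)n$, Dyer, Frieze and Jerrum \cite{DFJ} gave a \emph{fully polynomial randomised approximation scheme} (FPRAS) for $h(G)$. Their algorithm draws random $2$-factors until it finds a connected one. It is efficient because the number $f(G)$ of $2$-factors exceeds $h(G)$ by only a polynomial factor. Approximation schemes are also known for sufficiently dense random digraphs \cite{FS} and for random regular graphs of fixed degree \cite{FJMRW}.

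This line of work leaves open the most basic sparse model: can one count and sample the Hamiltonian cycles of $G(n,p)$ in polynomial time for every $p$? The graph becomes Hamiltonian when $np$ is about $\log n$, but we know of no approximation scheme in any part of the Hamiltonian range with $np=n^{o(1)}$. The known estimates there, due to Glebov and Krivelevich \cite{GK}, determine $h(G)$ up to a factor $e^{o(n)}$. We answer the question affirmatively.

\medskip
\noindent We work with random subgraphs of a host graph $\Gamma$. Give the edges of $\Gamma$ independent uniform labels in $[0,1]$, and let $\Gamma_p$ be the spanning subgraph formed by the edges with label at most $p$. Let $\tau$ be the least $p$ with $\delta(\Gamma_p)\ge2$. If $\Gamma=K_n$, then $\Gamma_p$ is $G(n,p)$, and $\Gamma_\tau$ is the random graph process stopped on reaching minimum degree two.

A \emph{near-$2$-factor} of $G$ is a spanning subgraph with maximum degree at most $2$ and at least $n-1$ edges. We write $a(G)$ for their number, so that $h(G)\le f(G)\le a(G)$. We call $G$ \emph{$C$-stable} if
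\[
\delta(G)\le 1\qquad\text{or}\qquad a(G)\le n^C h(G).
\]
In either case $f(G)\le n^Ch(G)$.

\subsection{Our contributions}

For every $\eps>0$ there is a constant $C$ for which the following statements hold, uniformly over all $n$-vertex hosts $\Gamma$ with $\delta(\Gamma)\ge(1/2+\eps)n$.
\begin{enumerate}[(i)]
\item For every $p\in[0,1]$, the graph $\Gamma_p$ is $C$-stable with probability $1-o(1)$ (Theorem~\ref{thm:main}).
\item The graph $\Gamma_\tau$ is $C$-stable with probability $1-o(1)$ (Theorem~\ref{thm:hitting}).
\item The Hamiltonian cycles of $C$-stable graphs admit an FPRAS and a polynomial-time almost uniform sampler (Theorem~\ref{thm:algorithm}).
\end{enumerate}
Taking $\Gamma=K_n$ settles the question above, and taking $p=1$ recovers the theorem of Dyer, Frieze and Jerrum. The algorithm in (iii) is essentially theirs; it needs to know neither $\Gamma$ nor $p$. What is new is (i) and (ii).

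Our starting point is the reconnecting lemma of Kleer, Patel and Stroh \cite{KPS}. To merge two cycles of a $2$-factor in a dense graph, they delete an edge from each cycle, add an edge between the cycles, and repair the two loose ends. The repair exists because a shifted copy of the neighbourhood of one end must meet the neighbourhood of the other. In a sparse graph the edges needed for the repair are usually missing. We therefore apply the switch to the \emph{pair} consisting of the random graph and a random factor in it. The neighbourhoods are intersected in the host, and the last edge of the switch is inserted into the random graph if it is absent.

For this to be useful, inserting the edge must not greatly increase the number of factors. That holds for most pairs of vertices, so we need the two loose ends to be well spread out. We prove this by comparing two independent factors of the same graph (Lemma~\ref{lem:spread}).

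Some questions remain. We do not optimise $C$, and it would be interesting to know whether $f(G)/h(G)$ has order $\sqrt n$ throughout the Hamiltonian range of $G(n,p)$, as it does for $K_n$. Our proof reverses segments of paths, so it does not cover digraphs. It also leaves open whether some local Markov chain on Hamiltonian paths alone mixes rapidly in sparse random graphs.

\subsection{Related work}

The existence problem is well understood. P\'osa \cite{Posa} found the order of the Hamiltonicity threshold of $G(n,p)$, and introduced the path rotations that we use below. Bollob\'as \cite{Bol} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that $\Gamma_\tau$ is Hamiltonian with high probability when $\Gamma=K_n$. For dense hosts, the order of the threshold was found by Krivelevich, Lee and Sudakov \cite{KLS}, and the hitting time result is due to Johansson \cite{Joh}. Thus the number estimated by our algorithm is positive, with high probability, as soon as the minimum degree is two.

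Janson \cite{Jan} determined the limiting distribution of $h(G)$ for random graphs with at least about $n^{3/2}$ edges. Estimates up to a factor $e^{o(n)}$ are available for sparser random graphs \cite{GK} and for graphs of minimum degree at least $n/2$ \cite{CK}. An error of this size is too large to justify rejection sampling. On the algorithmic side, the closest results to ours are \cite{DFJ,FS,FJMRW}. F\"urer and Kasiviswanathan \cite{FK} treat more general subgraphs of dense random graphs.

Among recent developments, Kang and Legrand-Duchesne \cite{KL} study switch chains for perfect matchings under minimum degree conditions. A preprint of OpenAI \cite{OAI}, simplified by Liu and Meng \cite{LM}, gives an FPRAS for perfect matchings in arbitrary graphs, and hence for $2$-factors. It does not address how many of the $2$-factors are connected. We do not need it, as the algorithm of Jerrum and Sinclair \cite{JS} suffices for $C$-stable graphs.

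Two further ingredients of our proof come from earlier work. Comparing the numbers of $2$-factors with consecutive numbers of cycles is the method of \cite{DFJ}. Measuring the effect of an edge of a random graph by the fraction of factors that contain it goes back to Johansson, Kahn and Vu \cite{JKV}.

\section{Preliminaries}

Until the end of Section~\ref{sec:main} we fix $0<\eps<1/2$ and a graph $\Gamma$ on a set $V$ of $n$ vertices with $\delta(\Gamma)\ge(1/2+\eps)n$. We assume that $n$ is large in terms of $\eps$. Implicit constants depend only on $\eps$, and logarithms are natural unless a base is shown. We write $N_G(v)$ and $\deg_G(v)$ for the neighbourhood and degree of $v$ in $G$. Given $p$, put
\[
d=np,\qquad \gamma=\min\{\eps,1/4000\},\qquad D=\gamma d.
\]

\noindent\emph{Random subgraphs.} For a binomial random variable $Y$ and $x>0$ we use the Chernoff bounds
\[
\Pr(Y\le \E Y-x)\le e^{-x^2/(2\E Y)},\qquad \Pr(Y\ge x)\le (e\,\E Y/x)^x .
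\]
Let $N_i$ be the number of vertices of degree at most $i$ in $\Gamma_p$. The degrees of two vertices $u,v$ become independent if we ignore the edge $uv$. Ignoring it increases the probability that either given degree is at most $i$ by a factor of at most $(1-p)^{-1}$. Hence, for $p<1$,
\begin{equation}\label{eq:second}
\E N_i^2\le \E N_i+(1-p)^{-2}(\E N_i)^2 .
\end{equation}

\begin{definition}
Let $G$ be a spanning subgraph of $\Gamma$. A vertex is \emph{small} if its degree in $G$ is less than $2D$, and \emph{typical} if its degree is at least $(1+\eps)d/2$. We call $G$ \emph{expanding} if
\begin{enumerate}
\item[(E1)] any two small vertices are at distance at least $3$, and
\item[(E2)] at least $D|U|/2$ edges leave every set $U\subseteq V$ that has at most $n/2$ vertices, at most a third of which are small.
\end{enumerate}
We call $G$ \emph{good} if it is expanding, its maximum degree is at most $10d$, and any two small vertices are at distance at least $5$.
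\end{definition}

Typical vertices are not small. An expanding graph stays expanding when we add an edge between two vertices that are not small. The next lemma is routine, and is proved in Appendix~\ref{app:good}.

\begin{lemma}\label{lem:good}
If
\begin{equation}\label{eq:range}
\sum_{v\in V}e^{-p\deg_\Gamma(v)}\le\log n,
\end{equation}
then $d\ge\frac12\log n$, and $\Gamma_p$ is good with probability $1-O(1/\log n)$. If \eqref{eq:range} fails, then $\Gamma_p$ has an isolated vertex with probability $1-O(1/\log n)$.
\end{lemma}

\noindent\emph{Open factors.} An \emph{open factor} of $G$ is a spanning subgraph $P$ whose components are one path and $c(P)\ge0$ cycles, together with a direction on the path. The path may be a single vertex. Its first vertex $s(P)$ and its last vertex $t(P)$ are the \emph{ends} of $P$. Apart from the direction, open factors are exactly the near-$2$-factors with $n-1$ edges. Writing $s=s(P)$ and $t=t(P)$, we say that $P$ is
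\begin{itemize}
\item \emph{admissible in $G$} if $P\subseteq G$ and both ends have degree at least $D$ in $G$;
\item \emph{closable} if $st\in E(\Gamma)\setminus E(P)$;
\item \emph{closed in $G$} if $st\in E(G)\setminus E(P)$.
\end{itemize}
If $P$ is closed in $G$, then $P+st$ is a $2$-factor of $G$ with $c(P)+1$ cycles.

Fix once and for all a direction on every cycle of $\Gamma$. Then each vertex $u\ne t$ has a successor $u^+$ in $P$, and $u\mapsto u^+$ is a bijection from $V\setminus\{t\}$ to $V\setminus\{s\}$. A \emph{pivot} for $P$ in $G$ is a vertex $u\in N_G(t)\setminus(\{s\}\cup N_P(t))$. For a pivot $u$, let
\[
P^u=P+tu-uu^+,
\]
with the path directed away from $s$. This is a P\'osa rotation if $u$ is on the path, and otherwise it absorbs the cycle through $u$ into the path.

\begin{lemma}\label{lem:move}
Let $P$ be an open factor of $G$ with ends $s,t$, and let $u$ be a pivot.
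\begin{enumerate}[(a)]
\item $P^u$ is an open factor of $G$ with first vertex $s$ and last vertex $u^+\neq t$, and $c(P^u)\in\{c(P),c(P)-1\}$. It is closable if $u^+\in N_\Gamma(s)$.
\item The edge $uu^+$ lies in $E(G)\setminus E(P^u)$. Given $P^u$ and $u$, there are at most two possibilities for $P$.
\item Suppose that $G$ is good. Then $u^+$ is small for at most one pivot $u$, and for none if $t$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u^+\ne t$ because $u\notin N_P(t)$. In both types of move the new path has at least four vertices, so its ends are not adjacent in $P^u$. This gives (a). For (b), we recover $P$ by adding the edge from $u$ to the last vertex of $P^u$ and deleting one of the two edges of $P^u$ at $u$. For (c), the vertices $u^+$ are distinct, differ from $t$, and lie within distance $2$ of $t$.
\end{proof}

\noindent\emph{Approximate counting.} The remaining material is used only in Section~\ref{sec:alg}. An FPRAS takes an input and an accuracy $\theta\in(0,1)$, and runs in time polynomial in the input size and $1/\theta$. With probability at least $3/4$ its output is within a factor $1\pm\theta$ of the true count. An \emph{almost uniform sampler} returns an object whose law is within total variation distance $\theta$ of uniform, in time polynomial in the input size and $\log(1/\theta)$. A matching is \emph{near-perfect} if it misses exactly two vertices.

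\begin{theorem}[Jerrum and Sinclair \cite{JS}]\label{thm:JS}
Fix a polynomial $q$. There is an FPRAS and an almost uniform sampler for the perfect matchings of those graphs $H$ that have a perfect matching and have at most $q(|V(H)|)$ times as many near-perfect matchings as perfect matchings.
\end{theorem}

\section{Reconnecting $2$-factors in random graphs}\label{sec:main}

This section contains the proof of our main result, followed by its hitting time version.

\begin{theorem}\label{thm:main}
There is a constant $C=C(\eps)$ such that, for every $p\in[0,1]$, the graph $\Gamma_p$ is $C$-stable with probability at least $1-(\log n)^{-1/5}$.
\end{theorem}

A graph with an isolated vertex is $C$-stable. By Lemma~\ref{lem:good} we may therefore assume \eqref{eq:range} until the theorem is proved. In particular $d\ge\frac12\log n$, so $D$ is large. Put $\eta=(\log n)^{-1/4}$.

We penalise each cycle by a factor $\lambda\in(0,1]$. For $X\subseteq V$, let
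\[
Z^X_\lambda(G)=\sum_{P}\lambda^{c(P)},
\]
where $P$ ranges over the open factors that are admissible in $G$ and have $s(P)\in X$. Let $\mu_G^X$ give each such $P$ the probability $\lambda^{c(P)}/Z_\lambda^X(G)$; it is the zero measure if there is no such $P$. We omit $X$ when $X=V$. Note that $Z_\lambda^X(G)$ cannot decrease when edges are added to $G$.

All probabilities now refer to the following experiment: draw $G=\Gamma_p$, and then draw $P$ from $\mu_G$. If $Z_\lambda(G)=0$, then no factor is drawn, and every event that mentions $P$ is deemed to fail. We write
\[
m_k=\Pr(c(P)=k),\qquad m_{-1}=0.
\]
All estimates are uniform in $\lambda$. The first one says that revealing $P$ does not make other edges more likely to be present. We also need it for two factors.

\begin{lemma}\label{lem:delete}
Let $r\in\{1,2\}$. Draw $G=\Gamma_p$, and then draw $P_1,\dots,P_r$ independently from $\mu_G^X$. Fix open factors $Q_1,\dots,Q_r$ of $\Gamma$ and a set $S\subseteq E(\Gamma)$ containing none of their edges. Let $\mathcal A$ be the event that $P_i=Q_i$ for all $i$. Then
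\[
\Pr\big(\mathcal A,\ S\subseteq E(G),\ \text{every $Q_i$ is admissible in }G-S\big)\le p^{|S|}\Pr(\mathcal A).
\]
\end{lemma}

\begin{proof}
Condition on $G-S=G_0$. We may assume that every $Q_i$ is admissible in $G_0$ and starts in $X$. The conditional probability of the event on the left is $p^{|S|}w$, where
\[
w=\prod_{i=1}^r\frac{\lambda^{c(Q_i)}}{Z^X_\lambda(G_0+S)}.
\]
For every $T\subseteq S$, the $Q_i$ are admissible in $G_0+T$ and $Z^X_\lambda(G_0+T)\le Z^X_\lambda(G_0+S)$. So the conditional probability of $\mathcal A$ is at least $w$.
\end{proof}

The next lemma performs the first half of the reconnecting switch of \cite{KPS}: it merges two cycles of a $2$-factor into a path.

\begin{lemma}[Merging lemma]\label{lem:merge}
For every $k\ge1$,
\[
\Pr\big(G\text{ is expanding},\ P\text{ is closed in }G,\ c(P)=k\big)\le\frac{4p}{\gamma}\cdot\frac{\lambda\log n}{k}\,m_{k-1}.
\]
\end{lemma}

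\begin{proof}
Let $f_{k+1}(G)$ count the $2$-factors of $G$ with $k+1$ cycles. Each of them is obtained by closing exactly $2n$ open factors. The probability in the lemma is therefore at most
\begin{equation}\label{eq:merge}
2n\lambda\;\E\Big[\one_{\{G\text{ expanding},\,Z_\lambda(G)>0\}}\frac{\lambda^{k-1}f_{k+1}(G)}{Z_\lambda(G)}\Big].
\end{equation}

Let $Q$ be an open factor of $G$ with path $v_1v_2\cdots v_r$. For $3\le\ell\le r-3$, call $(Q,\ell)$ a \emph{split} in $G$ if neither end of $Q$ is small and both $v_1v_\ell$ and $v_{\ell+1}v_r$ are edges of $G$. In that case $Q$ is admissible.

Suppose that $G$ is expanding, and let $F$ be a $2$-factor with $k+1$ cycles. At least $k$ of its cycles have at most $n/2$ vertices. Let $R$ be one of these, of length $\ell$. By (E1), any three consecutive vertices of $R$ include at most one small vertex. So by (E2) there are at least $D\ell/2$ edges $xu$ of $G$ with $x\in V(R)$ and $u\notin V(R)$.

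For each such edge, (E1) lets us choose $y\in N_F(x)$ and $z\in N_F(u)$ that are not small. Then
\[
Q=F-xy-uz+xu,
\]
directed from $y$ to $z$, is an open factor with $k-1$ cycles, and $(Q,\ell)$ is a split. The split determines $F$, $R$ and $xu$, since $x=v_\ell$ and $u=v_{\ell+1}$. It follows that
\[
\frac{kD}{2}\,f_{k+1}(G)\le\sum_{\substack{(Q,\ell)\text{ a split in }G\\ c(Q)=k-1}}\frac1\ell .
\]

Multiply by $\lambda^{k-1}/Z_\lambda(G)$ and take expectations. The two edges that define a split are disjoint and lie outside $Q$. Deleting them leaves $Q$ admissible, as $2D-1\ge D$. By Lemma~\ref{lem:delete}, the expectation in \eqref{eq:merge} is thus at most
\[
\frac{2}{kD}\,p^2\,m_{k-1}\sum_{\ell=3}^n\frac1\ell\le\frac{2p^2\log n}{kD}\,m_{k-1}.
\]
Substituting $D=\gamma np$ finishes the proof.
\end{proof}

To complete the switch we must close the path again. For this we first show that its ends are well distributed in most graphs $G$.

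\begin{lemma}[Spreading lemma]\label{lem:spread}
For every $X\subseteq V$,
\[
\E\Big[\one_{\{G\text{ good}\}}\sum_{y\in V}\mu_G^X\big(t(P)=y\big)^2\Big]=O(1/n).
\]
\end{lemma}

\begin{proof}
Draw $G=\Gamma_p$, and then draw $P$ and $Q$ independently from $\mu_G^X$. Let $\alpha_j$ be the probability that $G$ is good and that $t(P)$ and $t(Q)$ are at distance at most $j$ in the graph $P\cup Q$. We have to bound $\alpha_0$. We will show that
\begin{equation}\label{eq:alpha}
\alpha_j\le\frac4D\big(4^{j+2}p+2\alpha_{j+2}\big)\qquad\text{for }0\le j\le D/3.
\end{equation}

Take an outcome $(G,P,Q)$ counted by $\alpha_j$, and fix a shortest path $R$ from $t(P)$ to $t(Q)$ in $P\cup Q$. Consider the pivots $u$ for $P$ such that $u\notin V(R)\cup\{s(Q)\}$ and $u^+$ is not small. Since $t(P)$ has degree at least $D$, Lemma~\ref{lem:move}(c) shows that there are at least $D-j-5\ge D/2$ of them.

For each such $u$ put $P'=P^u$. This factor is admissible, starts in $X$, and has no more cycles than $P$. So the outcome $(G,P',Q)$ is at least as likely as $(G,P,Q)$. The deleted edge $uu^+$ is not in $R$, because $u\notin V(R)$, and the edge $t(P)u$ is in $P'$. Hence $u$ has the following properties.
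\begin{enumerate}[(1)]
\item The distance from $u$ to $t(Q)$ in $P'\cup Q$ is at most $j+1$.
\item The vertex $u$ is not an end of $P'$ or of $Q$.
\item The edge $t(P')u$ lies in $E(G)\setminus E(P')$, and $t(P')$ is not small.
\end{enumerate}
Let $Y(G,P',Q)$ be the number of vertices $u$ satisfying (1)--(3). By Lemma~\ref{lem:move}(b), the map $(G,P,Q,u)\mapsto(G,P',Q,u)$ is at most two-to-one. Therefore
\[
\frac D2\,\alpha_j\le 2\,\E\big[\one_{\{G\text{ good}\}}Y(G,P',Q)\big],
\]
where $P'$ and $Q$ now denote independent samples from $\mu_G^X$.

We split $Y$ according to whether $t(P')u$ is an edge of $Q$. At most two vertices $u$ are of this kind, and if there is one, then $t(P')$ is within distance $j+2$ of $t(Q)$ in $P'\cup Q$. These vertices contribute at most $2\alpha_{j+2}$ to the expectation.

For every other $u$, the edge $t(P')u$ lies outside both factors. By (2) and (3), its deletion leaves both factors admissible. The graph $P'\cup Q$ has maximum degree at most $4$, so at most $4^{j+2}$ vertices satisfy (1), and these are determined by $P'$ and $Q$. By Lemma~\ref{lem:delete}, they contribute at most $4^{j+2}p$. This proves \eqref{eq:alpha}.

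Put $I=\lfloor D/6\rfloor$ and apply \eqref{eq:alpha} for $j=0,2,\dots,2I-2$. As $p/D=1/(\gamma n)$, we obtain
\[
\alpha_0\le\frac{64}{\gamma n}\sum_{i=0}^{I-1}\Big(\frac{128}{D}\Big)^i+\Big(\frac 8D\Big)^{I}.
\]
Since $D\ge\frac\gamma2\log n$, the sum is at most $2$ and the last term is at most $1/n$.
\end{proof}

Spread ends are unlikely to form a pair whose insertion changes the graph substantially. Let $e\in E(\Gamma)\setminus E(G)$. We call $e$ \emph{heavy} for $G$ if $\mu_{G+e}(e\in E(P))>1/2$. We call $e$ \emph{critical} for $G$ if more than half of the Hamiltonian cycles of $G+e$ contain $e$.

\begin{lemma}\label{lem:rare}
Each of the following events has probability $O(\eta)$: an end of $P$ is not typical; the pair $s(P)t(P)$ is heavy for $G$; the pair $s(P)t(P)$ is critical for $G$.
\end{lemma}

\begin{proof}
Suppose that $B_x\subseteq V$, for $x\in V$, are sets depending on $G$ with $\E|B_x|\le 3n/d$. We claim that
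\begin{equation}\label{eq:rare}
\Pr\big(t(P)\in B_{s(P)}\big)=O(\eta).
\end{equation}
Put
\[
\beta_x=\one_{\{G\text{ good}\}}\,\mu_G^{\{x\}}\big(t(P)\in B_x\big),\qquad
\sigma_x=\one_{\{G\text{ good}\}}\,\mu_G\big(s(P)=x\big).
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:spread} with $X=\{x\}$ give
\[
\E\beta_x\le\sqrt{O(1/n)\,\E|B_x|}=O(d^{-1/2}).
\]
Reversing the path preserves $\mu_G$, so Lemma~\ref{lem:spread} with $X=V$ gives $\E\sum_x\sigma_x^2=O(1/n)$. Moreover, $\mu_G^{\{x\}}$ is the law $\mu_G$ conditioned on $s(P)=x$. Using $\beta_x^2\le\beta_x$, we find
\[
\Pr\big(G\text{ good},\ t(P)\in B_{s(P)}\big)=\E\sum_x\sigma_x\beta_x
\le\Big(\E\sum_x\sigma_x^2\Big)^{1/2}\Big(\sum_x\E\beta_x\Big)^{1/2}=O(d^{-1/4}).
\]
Together with Lemma~\ref{lem:good}, this proves \eqref{eq:rare}.

By the Chernoff bound, a given vertex fails to be typical with probability at most $e^{-\eps^2d/8}\le1/d$. Taking every $B_x$ to be the set of such vertices deals with $t(P)$, and reversal deals with $s(P)$.

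Next let $B_x$ be the set of $y$ for which $xy$ is heavy. Every open factor has at most two edges at $x$. In any graph, therefore, at most three edges at $x$ have marginal probability greater than $1/2$. For $e\notin E(G)$ we have $\Pr(\Gamma_p=G)=\frac{1-p}{p}\Pr(\Gamma_p=G+e)$, so
\[
\E|B_x|=\frac{1-p}{p}\,\E\,\big|\{y\in N_G(x):\mu_G(xy\in E(P))>1/2\}\big|\le\frac3p=\frac{3n}d .
\]
The same calculation, with the uniform measure on Hamiltonian cycles, applies to critical pairs.
\end{proof}

We now come to the second half of the reconnecting switch, which intersects the neighbourhoods of the two ends in the host. Call $P$ \emph{rich} in $G$ if at least $\eps d/2$ pivots $u$ satisfy $u^+\in N_\Gamma(s(P))$.

\begin{lemma}[Closing lemma]\label{lem:close}
We have $\Pr(P\text{ is not rich in }G)=O(\eta)$. Moreover, for every good $G$ and every $k\ge0$,
\begin{equation}\label{eq:close}
\mu_G(\text{rich},\,c=k)\le\frac{80}{\eps}\Big(\mu_G(\text{closable},\,c=k)+\lambda\,\mu_G(\text{closable},\,c=k-1)\Big).
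\end{equation}
\end{lemma}

\begin{proof}
Write $s,t$ for the ends of $P$, and let
\[
W=\{u\in N_\Gamma(t)\setminus(\{s\}\cup N_P(t)):\ u^+\notin N_\Gamma(s)\}.
\]
This set depends on $P$ but not on $G$. The successor map is injective, so $|W|\le n-\deg_\Gamma(s)\le(1/2-\eps)n$. Put $Y=|N_G(t)\cap W|$. If $t$ is typical and $P$ is not rich, then
\[
Y\ge(1+\eps)d/2-\eps d/2-2=d/2-2 .
\]

Let $r=\lceil\sqrt d\,\rceil$. If $t$ is typical, then deleting $r$ edges between $t$ and $W$ leaves $P$ admissible. Summing Lemma~\ref{lem:delete} over all such sets of edges gives
\[
\E\big[\one_{\{t\text{ typical}\}}\,Y(Y-1)\cdots(Y-r+1)\big]\le\big((1/2-\eps)d\big)^r .
\]
Since $d/2-2-r\ge(1-\eps)d/2$, Markov's inequality yields
\[
\Pr(t\text{ is typical},\ P\text{ is not rich})\le\Big(\frac{1-2\eps}{1-\eps}\Big)^r\le(1-\eps)^r=O(\eta).
\]
The first assertion now follows from Lemma~\ref{lem:rare}.

For \eqref{eq:close}, let $P$ be admissible and rich, with $k$ cycles. By Lemma~\ref{lem:move}(a) and (c), at least $\eps d/2-1\ge\eps d/4$ pivots $u$ make $P^u$ both admissible and closable. The factor $P^u$ has $k$ or $k-1$ cycles, so the weight of $P$ is either equal to that of $P^u$ or $\lambda$ times it. Conversely, by Lemma~\ref{lem:move}(b), a given factor equals $P^u$ for at most $2\cdot10d$ pairs $(P,u)$. Double counting gives the result.
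\end{proof}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We deduce the theorem from three claims, which are proved afterwards.

\begin{claim}\label{cl:tail}
There is a constant $K=K(\eps)\ge1$ such that, for every $\lambda\in(0,1]$,
\[
\Pr\big(c(P)\ge L_\lambda\big)=O(\eta),\qquad\text{where }L_\lambda=8K\lambda\log n+2\log\log n+3.
\]
If $\lambda\le(\log n)^{-2}$, then $\Pr(c(P)\ge1)=O(\eta)$.
\end{claim}

\begin{claim}\label{cl:end}
If $\lambda\le(\log n)^{-2}$, then $Z_\lambda(G)\le n^3h(G)$ with probability $1-O(\eta)$.
\end{claim}

\begin{claim}\label{cl:repair}
If $G$ is good and $\delta(G)\ge2$, then $a(G)\le n^{10}Z_1(G)$.
\end{claim}

Fix $\lambda$. By Claim~\ref{cl:tail} and Markov's inequality, with probability $1-O(\eta)$ the factors with fewer than $L_\lambda$ cycles account for at least half of $Z_\lambda(G)$. When this happens,
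\[
Z_\lambda(G)\le2^{L_\lambda+1}Z_{\lambda/2}(G).
\]
Put $J=\lceil2\log_2\log n\rceil$, and use this for $\lambda=2^{-j}$ with $0\le j<J$. The exponents sum to at most $16K\log n+O((\log\log n)^2)\le17K\log n$. With Claim~\ref{cl:end}, we conclude that
\[
Z_1(G)\le n^{12K}Z_{2^{-J}}(G)\le n^{12K+3}h(G)
\]
with probability $1-O(\eta\log\log n)$. By Lemma~\ref{lem:good} and Claim~\ref{cl:repair}, the theorem holds with $C=12K+13$.

\begin{proof}[Proof of Claim~\ref{cl:tail}]
Call an outcome $(G,P)$ \emph{exceptional} if $G$ is not good, or an end of $P$ is not typical, or the ends form a heavy pair, or $P$ is not rich. Put
\[
\xi_k=\Pr(\text{exceptional},\ c(P)=k),\qquad b_k=\Pr(G\text{ good},\ P\text{ closable},\ c(P)=k).
\]
By Lemmas~\ref{lem:good}, \ref{lem:rare} and \ref{lem:close}, we have $\sum_k\xi_k=O(\eta)$. Averaging \eqref{eq:close} over good $G$ gives, for $k\ge1$,
\begin{equation}\label{eq:mb}
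m_k\le\xi_k+\frac{80}\eps\,(b_k+\lambda b_{k-1}).
\end{equation}

Consider a non-exceptional outcome $(G,P)$ counted by $b_k$, and let $e=s(P)t(P)$. If $e\in E(G)$, then the outcome belongs to the event in Lemma~\ref{lem:merge}.

If $e\notin E(G)$, we pass to $G'=G+e$. The ends of $e$ are typical, so $G'$ is expanding, and $(G',P)$ belongs to the event in Lemma~\ref{lem:merge}. The graphs $G$ and $G'$ have the same vertices of degree at least $D$. Hence the admissible factors of $G'$ that avoid $e$ are exactly the admissible factors of $G$. Since $e$ is not heavy, this gives $Z_\lambda(G')\le2Z_\lambda(G)$. The probability of $(G,P)$ is therefore at most $2(1-p)/p$ times that of $(G',P)$.

The map $(G,P)\mapsto(G',P)$ is injective, and $1+2(1-p)/p\le2/p$. So Lemma~\ref{lem:merge} implies that
\begin{equation}\label{eq:b}
b_k\le\xi_k+\frac8\gamma\cdot\frac{\lambda\log n}{k}\,m_{k-1}\qquad(k\ge1).
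\end{equation}
Insert \eqref{eq:b} into \eqref{eq:mb}, using $b_0\le m_0$ when $k=1$, and $1/(k-1)\le2/k$ when $k\ge2$. With $K=1280/(\eps\gamma)$ we obtain
\begin{equation}\label{eq:rec}
m_k\le\frac{K\lambda\log n}{k}\,(m_{k-1}+m_{k-2})+K(\xi_k+\xi_{k-1})\qquad(k\ge1).
\end{equation}

Let $T_j=\sum_{k\ge j}m_k$ and $j_0=\lceil8K\lambda\log n\rceil$. For $j\ge j_0$, summing \eqref{eq:rec} over $k\ge j$ gives $T_j\le\frac14T_{j-2}+O(\eta)$. Hence $T_{j_0+2i}\le4^{-i}+O(\eta)$ for all $i\ge0$. Taking $i=\lceil\log\log n\rceil$ proves the first assertion. If $\lambda\le(\log n)^{-2}$, then summing \eqref{eq:rec} over all $k\ge1$ gives $T_1\le2K/\log n+O(\eta)$, which is the second.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:end}]
By Claim~\ref{cl:tail}, Lemmas~\ref{lem:good}, \ref{lem:rare} and \ref{lem:close}, and Markov's inequality, the following holds with probability $1-O(\eta)$. Either $Z_\lambda(G)=0$, in which case we are done, or $G$ is good and
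\[
\mu_G(\text{rich},\,c=0)\ge\frac12,\qquad \mu_G\big(s(P)t(P)\text{ is critical}\big)\le\frac{\eps}{320}.
\]
In the second case, \eqref{eq:close} gives $\mu_G(\text{closable},\,c=0)\ge\eps/160$. A factor without cycles is a directed Hamiltonian path and has weight $1$. So $G$ has at least $\eps Z_\lambda(G)/320$ closable directed Hamiltonian paths whose ends form a pair that is not critical.

Fix such a pair $e$. The number of these paths with ends $e$ is at most twice the number of Hamiltonian cycles of $G+e$ through $e$. The latter number is at most $h(G)$: this is clear if $e\in E(G)$, and otherwise it holds because $e$ is not critical. Summing over $e$ gives $\eps Z_\lambda(G)/320\le n^2h(G)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:repair}]
We show that every open factor $P$ of $G$ can be made admissible by changing at most four edges.

If $P$ is closed in $G$, we close it and then delete an edge with no small end. Such an edge exists on every cycle, by (E1). Suppose instead that $P$ is not closed. If $t(P)$ is small, then there is a pivot $u$, because $\delta(G)\ge2$, and we replace $P$ by $P^u$. By Lemma~\ref{lem:move}(c), the last vertex is now not small. We then reverse the path and apply the same procedure once more, including the test for being closed. Each of the two rounds changes at most two edges, and the result has no small end.

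A $2$-factor differs from an open factor in one edge. Thus every near-$2$-factor differs in at most five edges from one of the $Z_1(G)$ admissible open factors. There are at most $n^{10}$ ways to choose these edges.
\end{proof}

With the three claims established, the theorem follows.
\end{proof}

The hitting time version is obtained by integrating over $p$.

\begin{theorem}\label{thm:hitting}
With $C$ as in Theorem~\ref{thm:main}, the graph $\Gamma_\tau$ is $C$-stable with probability $1-O((\log n)^{-1/20})$.
\end{theorem}

\begin{proof}
Put $\omega=(\log n)^{1/20}$. Let $\varphi(p)=\E N_1$, and let $\nu(p)$ be the expected number of vertices of degree exactly $2$ in $\Gamma_p$. Differentiating the binomial probabilities gives $\varphi'(p)=-2\nu(p)/p$. Also
\[
\varphi\Big(\frac{\log n}{2n}\Big)\ge n^{1/2-o(1)},\qquad \varphi\Big(\frac{3\log n}{n}\Big)\le n^{-1/2+o(1)}.
\]
So there are $p_-<p_+$ between these two values of $p$ with $\varphi(p_-)=\omega$ and $\varphi(p_+)=1/\omega$. Markov's inequality gives $\Pr(\tau>p_+)\le1/\omega$. Chebyshev's inequality and \eqref{eq:second} give $\Pr(\tau\le p_-)=O(1/\omega)$.

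Let $p\in[p_-,p_+]$. Every vertex has expected degree at least $\frac14\log n$, so comparing consecutive binomial probabilities gives $\nu(p)\ge\varphi(p)(\log n)/20$. In particular $\nu(p)\ge\max\{1,\varphi(p)\}$. Thus $\E N_2\le2\nu(p)$, and \eqref{eq:second} gives $\E N_2^2\le9\nu(p)^2$.

Let $\mathcal B$ be the family of spanning subgraphs of $\Gamma$ that are not $C$-stable. They all have minimum degree at least $2$. Almost surely $\tau$ is the label of a unique edge, and this edge meets a vertex of degree $2$ in $\Gamma_\tau$. Summing over that edge and integrating over its label, we get
\[
\Pr(\Gamma_\tau\in\mathcal B,\ p_-\le\tau\le p_+)\le\int_{p_-}^{p_+}\E\big[\one_{\{\Gamma_p\in\mathcal B\}}\,2N_2\big]\frac{dp}{p}.
\]
By the Cauchy--Schwarz inequality and Theorem~\ref{thm:main}, this is at most
\[
3(\log n)^{-1/10}\int_{p_-}^{p_+}\frac{2\nu(p)}{p}\,dp\le3(\log n)^{-1/10}\omega=\frac3\omega.\qedhere
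\]
\end{proof}

\section{Approximate counting and sampling}\label{sec:alg}

We now turn stability into an algorithm, following the approach of \cite{DFJ}.

\begin{theorem}\label{thm:algorithm}
For every constant $C$ there is an FPRAS for $h(G)$ on the class of $C$-stable graphs. There is also an almost uniform sampler for Hamiltonian cycles on this class, which reports correctly when $h(G)=0$.

Consequently, fix $\eps>0$, let $\delta(\Gamma)\ge(1/2+\eps)n$, and let $G$ be $\Gamma_\tau$, or $\Gamma_p$ for any $p$. With probability $1-o(1)$ over the choice of $G$, these algorithms meet their guarantees on $G$ for every accuracy $\theta$.
\end{theorem}

\begin{proof}
We use a form of Tutte's reduction \cite{Tutte} from factors to perfect matchings. The graph $G^*$ has two \emph{copies} $v_1,v_2$ of each vertex $v$ of $G$, and two adjacent \emph{ports} $e_u,e_v$ for each edge $e=uv$. The port $e_v$ is also adjacent to $v_1$ and $v_2$.

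For a matching $M$ of $G^*$, let $F(M)$ consist of the edges of $G$ both of whose ports are matched to copies. The map $M\mapsto F(M)$ is $2^n$-to-one from the perfect matchings of $G^*$ onto the $2$-factors of $G$. If $G^*$ has no perfect matching, which can be tested in polynomial time, we report that $h(G)=0$. Otherwise $\delta(G)\ge2$, and stability gives
\[
0<f(G)\le a(G)\le n^Ch(G).
\]

Let $M$ be a near-perfect matching of $G^*$, and suppose that $i$ of its two unmatched vertices are copies. Then $2n-i$ ports are matched to copies. If such a port belongs to an edge outside $F(M)$, then the other port of that edge is unmatched; this happens at most $2-i$ times. Hence $F(M)$ has at least $n-1$ edges and is a near-$2$-factor.

Together, $F(M)$ and the two unmatched vertices determine which ports are matched to copies. There are then at most $2^n$ possibilities for $M$. So $G^*$ has at most $n^42^na(G)$ near-perfect matchings, which is at most $n^{C+4}$ times its number of perfect matchings. By Theorem~\ref{thm:JS}, we can estimate $f(G)$ and sample $2$-factors almost uniformly.

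To sample a Hamiltonian cycle, put $N=\lceil n^C\log(2/\theta)\rceil$. Draw $N$ independent $2$-factors, each within distance $\theta/(2N)$ of uniform, and return the first connected one. With exactly uniform samples, this would fail with probability at most $\theta/2$ and would otherwise return a uniform Hamiltonian cycle. The total error is therefore at most $\theta$.

To count, we estimate each of $f(G)$ and $h(G)/f(G)$ to within a factor $1\pm\theta/3$, with failure probability at most $1/8$, and multiply. For $f(G)$ we take the median of a constant number of runs of the FPRAS. The ratio is at least $n^{-C}$, so by Chebyshev's inequality it suffices to record the proportion of connected samples among $O(n^C\theta^{-2})$ sufficiently accurate ones.

The last assertion follows from Theorems~\ref{thm:main} and \ref{thm:hitting}.
\end{proof}

\subsection{Remarks regarding the assumptions}

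A polynomial loss in Theorem~\ref{thm:main} cannot be avoided, since $f(K_n)/h(K_n)$ has order $\sqrt n$. The following examples show that the theorem needs both its hypothesis on the host and the randomness of the subgraph.

\begin{example}[Hosts of smaller minimum degree]
Let $\Gamma$ be the disjoint union of two cliques of order $n/2$, and let $p=1$. Then $\delta(\Gamma)=n/2-1$ and $h(\Gamma)=0<f(\Gamma)$. So the constant $1/2$ cannot be lowered.
\end{example}

\begin{example}[Sparse graphs that are not random]
Arrange $n/r\ge3$ cliques of order $r\ge4$ in a ring. Join each two consecutive cliques by one edge, choosing these edges to be disjoint. A Hamiltonian cycle must use all the joining edges, so $h(G)=((r-2)!)^{n/r}$. Choosing a Hamiltonian cycle in each clique shows that $f(G)\ge((r-1)!/2)^{n/r}$. Hence
\[
\frac{f(G)}{h(G)}\ge\Big(\frac{r-1}{2}\Big)^{n/r},
\]
which is superpolynomial whenever $r=o(n)$. Thus a Hamiltonian graph can be almost regular, of any degree $o(n)$ that is at least $3$, without being $C$-stable for a constant $C$.
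\end{example}

\appendix
\section{Typical properties of random subgraphs}\label{app:good}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Suppose first that \eqref{eq:range} fails. Then $ne^{-d/2}>\log n$, so $d<2\log n$. Using $1-p\ge e^{-p-p^2}$, we get $\E N_0\ge\frac12\log n$. Chebyshev's inequality and \eqref{eq:second} give $\Pr(N_0=0)=O(1/\log n)$.

Now suppose that \eqref{eq:range} holds. Then $ne^{-d}\le\log n$, so $d\ge\frac12\log n$. We show that each requirement for being good fails with probability $n^{-\Omega(1)}$.

\medskip
\noindent\emph{Maximum degree.} A given vertex has degree at least $10d$ with probability at most $(e/10)^{10d}\le n^{-6}$.

\medskip
\noindent\emph{Distances between small vertices.} If $d\ge32\log n$, then a given vertex is small with probability at most $e^{-d/16}\le n^{-2}$, and we are done.

Assume that $d<32\log n$, and fix a path in $\Gamma$ of length between $1$ and $4$, with ends $u$ and $v$. Let $Y_u$ and $Y_v$ count the edges of $\Gamma_p$ from $u$ and from $v$ to vertices outside the path. These two variables and the presence of the path are mutually independent. With $z=1/320$,
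\[
\Pr(Y_u<2D)\le z^{-2D}\,\E z^{Y_u}\le z^{-2D}e^{-(1-z)p(\deg_\Gamma(u)-4)}\le2n^{1/5}e^{-p\deg_\Gamma(u)} .
\]
The last step uses $zd\le\frac1{10}\log n$ and $2D\log 320\le\frac1{10}\log n$. The same bound holds for $v$.

There are at most $n^{j-1}$ paths of length $j$ with given ends. By \eqref{eq:range}, the expected number of paths of length at most $4$ between distinct small vertices is at most
\[
\big(2n^{1/5}\log n\big)^2\sum_{j=1}^4 n^{j-1}p^j=O(n^{-1/2}).
\]
This also establishes (E1).

\medskip
\noindent\emph{Property (E2).} Let $1\le r\le\gamma n/20$. The probability that some set of $r$ vertices spans at least $Dr/3$ edges is at most
\[
\Big(\frac{en}{r}\Big)^r\Big(\frac{3er}{2\gamma n}\Big)^{Dr/3}\le\Big(\frac{3e^2}{2\gamma}\,4^{1-D/3}\Big)^r .
\]
The sum of these bounds over $r$ is $n^{-\Omega(1)}$. Suppose that there is no such set. Let $U$ have at most $\gamma n/20$ vertices, at most a third of them small. The degrees in $U$ sum to at least $4D|U|/3$, so at least $2D|U|/3$ edges leave $U$.

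Finally, let $\gamma n/20\le|U|\le n/2$. Each vertex of $U$ has at least $\eps n$ neighbours in $\Gamma$ outside $U$. The probability that fewer than $\eps d|U|/2$ edges of $\Gamma_p$ leave $U$ is therefore at most $e^{-\eps d|U|/8}\le e^{-\eps\gamma dn/160}$. A union bound over at most $2^n$ sets completes the proof, since $\eps d\ge D$.
\end{proof}

\end{document}
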